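\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimality of the permutation likelihood]{Efficient semiparametric inference on dependence and mutual information: optimality of the permutation likelihood}
\author{Claude}
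\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider models that specify the ratio between a joint distribution and the product of its margins up to one unknown factor per variable, so that the margins are free. Conditioning on the empirical margins removes these factors and leaves a likelihood on permutations. We prove that this conditioning asymptotically loses no information. In every such model that is differentiable in quadratic mean, on arbitrary measurable spaces, the permutation likelihood is locally asymptotically normal. Its information equals the semiparametric bound, with no further condition for two variables, and under a maximal correlation condition for more. It is enough to permute within batches of arbitrarily slowly growing size. We deduce efficient estimates, and exact tests with optimal local power. In exponential models the same likelihood estimates the mutual information efficiently as soon as the ratio has a moment of order $3/2$, and this order cannot be lowered. The associated test of independence is then Bahadur optimal to second order among all tests. The main tool is a conditional central limit theorem that requires only a finite variance.
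\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notations}

Questions about the dependence of random variables nearly always have to be answered without knowing their marginal distributions. Let $(X,Y)$ have distribution $\P$ on a product of measurable spaces, and let $\P^\perp$ be the product of its margins. The dependence is described by the ratio $h:=d\P/d\P^\perp$. Its best known summary is the mutual information (MI)
$$I(\P):=\K(\P,\P^\perp)=\int \log h\,d\P,$$
where $\K$ is the Kullback-Leibler divergence. On finite spaces, the theory of contingency tables provides efficient estimates and, by conditioning on the margins as Fisher \cite{Fisher} did, exact tests. On continuous spaces, the usual nonparametric theory of MI estimation assumes smooth densities, and its rates deteriorate with the dimension; see e.g.\ \cite{HJWW}.

Keziou and Regnault \cite{KR} proposed a semiparametric alternative. They assume that $h$ lies in a parametric family $(h_\theta)$, and they estimate $\theta$ and $I(\P)$ through the dual representation of divergences. They prove consistency and obtain limiting distributions under independence. Under exponential moment conditions, they show that the Kullback-Leibler test has the largest Bahadur slope within their class of tests, and they conjecture that this optimality is more general. Their work leaves open how well the dependence can be estimated when the margins are unknown, and which procedure is best among all procedures.

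To pose these questions one must first free the margins, since the identity $h=h_\theta$ constrains them severely. For instance, let $h(x,y)=e^{\alpha+\beta xy}$ with $\beta\ne0$ and $Y$ nondegenerate. The strictly convex function $x\mapsto \E\, e^{\beta xY}$ must equal $e^{-\alpha}$ at almost every value of $X$, so $X$ takes at most two values. The remedy is to specify $h$ only up to a function of $x$ and a function of $y$:
\begin{equation}\label{eq:intro}
h(x,y)=\exp\{m_\theta(x,y)+a(x)+b(y)\},\qquad a,\ b \text{ unknown}.
\end{equation}
This is the semiparametric odds ratio model \cite{Chen}. For linear $m_\theta$ and any number of variables, it is the minimum information dependence model of Sei and Yano \cite{SY}.

In \eqref{eq:intro}, the conditional distribution of the sample given its two empirical margins does not involve $a$ or $b$. This \emph{permutation likelihood} goes back to Kalbfleisch \cite{Kalb}. Its normalizing constant is a permanent and the conditioning statistic is as large as the sample, which makes it hard to analyze. It is commonly replaced by a pairwise likelihood \cite{LQ}, or by joint maximization in $(\theta,a,b)$ \cite{CRL}. Its limit theory is known for finite tables \cite{Hab} and for a binary response \cite{AGL}. Sei and Yano \cite{SY} prove consistency of its maximizer for Lipschitz statistics on totally bounded spaces of finite dimension.

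Several works study the underlying random permutation. When both margins are regular grids of $[0,1]$, consistency is proved in \cite{Muk} and asymptotic normality at independence in \cite{MT}. Duan, Lyu and Powell \cite{DLP} have recently obtained limit theorems for such permutations with a continuous cost. Closest to our main tool is the work of Harchaoui, Liu and Pal \cite{HLP}. For two independent samples, they expand the mean of a linear statistic of the permutation, assuming that $h\in L^2(\P^\perp)$ and that the associated operator has a spectral gap; see also \cite{BH}. To our knowledge, the asymptotic normality and the efficiency of the conditional estimate have remained open, even in the setting of \cite{SY}.

The present paper establishes both, on arbitrary measurable spaces and for linear or nonlinear $m_\theta$. The unknown functions $a$ and $b$ are merely measurable and are never estimated. This contrasts with the general situation, where a finite information bound may be unattainable without smoothness of the nuisance parameter \cite{RB}.

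Section \ref{sec:model} defines the model, for any number of variables, and the estimates. Section \ref{sec:asym} gives the conditional central limit theorem, then our main result, Theorem \ref{th:main}, and then a finite-sample bound and an efficiency theorem for the MI. Section \ref{sec:tests} deals with exact tests and their Pitman and Bahadur optimality. Section \ref{sec:gauss} works out the Gaussian case. The Appendix contains the proofs.

Several ideas are borrowed. Treating the likelihood of a statistic as a conditional expectation of the full likelihood is the approach of Le Cam and Yang \cite{LY}. The use of the square root of a likelihood follows \cite{WH}, and the quantity $r_n$ below is an index of resolvability in the sense of \cite{BC}. The truncation in Lemma \ref{lem:dense} is familiar in optimal transport \cite{BS}, and the averages in Lemma \ref{lem:perm} are those of contrastive estimation \cite{Oord}. Tests with optimal first-order exponents over nonparametric alternatives go back to Tusn\'ady \cite{Tus}, and our upper bound on competing tests refines the argument of \cite{Rag}.

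Throughout, $Z=(X^1,\dots,X^d)$, $d\ge2$, has distribution $\P$ on a product $\mathcal Z$ of measurable spaces. We write $Z=(X,Y)$ when $d=2$. The sample $\bZ=(Z_1,\dots,Z_n)$ is i.i.d., and $\E$ and $\E^\perp$ denote expectations under $\P$ and $\P^\perp$. The space of centered square integrable functions is $L^2_0(\P)$, with norm $\|\cdot\|$. We set
$$S_ng:=\frac1{\sqrt n}\sum_{i=1}^n g(Z_i),\qquad f^{\otimes}:=\prod_{i=1}^n f(Z_i).$$
A function is \emph{additive} if it equals $a_1(x^1)+\dots+a_d(x^d)$ almost everywhere, for real measurable $a_j$ that need not be integrable. We denote by $\cA_b$ the set of centered additive functions whose components $a_j$ are bounded.

\section{Models, permutation likelihood and estimation strategy}\label{sec:model}

\subsection{Modeling the ratio $d\P/d\P^\perp$ with free margins}
Let $(\theta,z)\mapsto m_\theta(z)$ be a known measurable real function on $\Theta\times\mathcal Z$, and define
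\begin{equation}\label{eq:model}
\cM_\theta:=\Big\{P:\ \frac{dP}{dP^\perp}=\exp(m_\theta+a)\ \text{ for some additive } a\Big\}.
\end{equation}
Each $P\in\cM_\theta$ is equivalent to $P^\perp$. A distribution with density $\exp(m_\theta+a)$ with respect to any product probability belongs to $\cM_\theta$, because its margins are equivalent to the factors of that product. If $m_{\theta_0}=0$, then $\cM_{\theta_0}$ is the set of all product distributions.

\begin{example}
The \emph{exponential model} has $\Theta=\R^p$ and $m_\theta=\theta^\top T$, for a given statistic $T:\mathcal Z\to\R^p$. It contains the exponential specifications of \cite{KR}, the models of \cite{SY}, Gaussian distributions and log-linear models. It also contains the generalized linear models in which $Y$ given $X=x$ has distribution proportional to $e^{y\theta^\top x}\nu(dy)$, with $\nu$ unknown.
\end{example}

\begin{example}
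Nonlinear choices include $m_\theta(x,y)=\xi_\theta(x)^\top\zeta_\theta(y)$, as in contrastive learning. One may also take $m_\theta=\log f_\theta$ for any positive parametric density $f_\theta$, such as a copula density. Then \eqref{eq:model} describes sampling from $f_\theta$ with an unknown selection bias acting on each variable.
\end{example}

\subsection{The permutation likelihood}
Divide $\{1,\dots,n\}$ into nonrandom \emph{batches}. We assume only that \emph{the number of batches is $o(n)$}. A single batch is allowed.

Let $\Gamma_n$ be the group of $d$-tuples $\sigma=(\sigma_1,\dots,\sigma_d)$ of permutations of $\{1,\dots,n\}$ that map each batch onto itself. It acts on the sample by $(\sigma\bZ)_i=(X^1_{\sigma_1(i)},\dots,X^d_{\sigma_d(i)})$. Let $\cG_n$ be the $\sigma$-field of invariant events, which records the empirical margins of each batch. For a statistic $F$, put
$$\av{F}:=\frac1{|\Gamma_n|}\sum_{\sigma\in\Gamma_n}F(\sigma\bZ).$$
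Under $\P^\perp$ the distribution of the sample is invariant. Hence, whenever $h$ exists and $F\ge0$,
\begin{equation}\label{eq:cond}
\E F=\E^\perp\av{Fh^\otimes},\qquad \E(F\mid\cG_n)=\frac{\av{Fh^\otimes}}{\av{h^\otimes}} .
\end{equation}
If $a$ is additive, then $(e^a)^\otimes$ is invariant and cancels from the last ratio. Up to a constant, the conditional log-likelihood in $\cM_\theta$ is therefore
\begin{equation}\label{eq:L}
L_n(\theta):=\sum_{i=1}^n m_\theta(Z_i)-\log\av{(e^{m_\theta})^\otimes}.
\end{equation}
It is unchanged when an additive function is added to $m_\theta$. It satisfies $\av{e^{L_n(\theta)}}=1$, so that $L_n\le\log|\Gamma_n|$. For two variables and one batch,
$$L_n(\theta)=\sum_{i=1}^n m_\theta(X_i,Y_i)-\log\Big\{\frac1{n!}\sum_{\sigma}\exp\sum_{i=1}^n m_\theta(X_i,Y_{\sigma(i)})\Big\}.$$
Thus $L_n/n$ resembles the dual criterion of \cite{KR}, with an average over matchings in place of an average over pairs.

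\subsection{The estimates}
Fix a probability $w$ on $\Theta$. We estimate $\theta$ and $I(\P)$ by
\begin{equation}\label{eq:est}
\widehat\theta:=\frac{\int\theta\, e^{L_n(\theta)/2}\,dw(\theta)}{\int e^{L_n(\theta)/2}\,dw(\theta)},\qquad
\widehat I:=\frac2n\log\int e^{L_n(\theta)/2}\,dw(\theta).
\end{equation}
By Jensen's inequality,
\begin{equation}\label{eq:evalue}
\av{e^{n\widehat I}}\le1 .
\end{equation}
Unless stated otherwise, $\Theta$ is an open subset of $\R^p$, and $w$ has a finite mean and a continuous positive density, also written $w$. In the exponential model $L_n$ is concave, and we also consider its maximizer $\widetilde\theta$, which is the estimate of \cite{Kalb,SY}.

\section{Asymptotic properties of the estimates}\label{sec:asym}

\subsection{Conditioning on the empirical margins}
Let $\cF_k$ be the invariant $\sigma$-field of $Z_1,\dots,Z_k$ taken as one batch. Let $\cA$ be the set of $g\in L^2_0(\P)$ such that, for every $k$, the sum $g(Z_1)+\dots+g(Z_k)$ is almost surely equal to an $\cF_k$-measurable variable. This is a closed linear space. Write $\Pi$ for the orthogonal projection onto $\cA$, and $g^*:=g-\Pi g$.

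\begin{theorem}\label{th:clt}
Let $\P$ be any distribution on $\mathcal Z$, and let $g\in L^2_0(\P)$.
\begin{enumerate}
\item[(a)] $\E(S_ng\mid\cG_n)-S_n\Pi g\to0$ in $L^2$.
\item[(b)] The conditional distribution of $S_ng^*$ given $\cG_n$ converges weakly, in probability, to $\mathcal N(0,\|g^*\|^2)$. The same holds for vector-valued $g$, with covariance matrix $\E\, g^*g^{*\top}$.
\item[(c)] If $\Lambda_n>0$, $\E\Lambda_n=1$ and $\log\Lambda_n=S_ng-\frac12\|g\|^2+o_\P(1)$, then
$$\log\frac{\Lambda_n}{\E(\Lambda_n\mid\cG_n)}=S_ng^*-\tfrac12\|g^*\|^2+o_\P(1).$$
\item[(d)] If $\P$ is equivalent to $\P^\perp$, then $\cA$ is the set of additive functions in $L^2_0(\P)$.
\end{enumerate}
\end{theorem}

The proof uses no local limit theorem and no expansion of the permanent. It shows that the orthogonal complement of $\cA$ is generated by projections of $U$-statistics whose conditional mean is exactly zero.

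\subsection{Efficient estimation of the dependence parameter}
Let $\P\in\cM_{\theta_T}$. Write $L^{(2)}$ for \eqref{eq:L} computed on a single batch of two observations, and let
$$D(\theta):=1-\E\exp\big\{\tfrac12\big(L^{(2)}(\theta)-L^{(2)}(\theta_T)\big)\big\}$$
be the corresponding squared Hellinger distance. We use the following conditions.
\begin{enumerate}
\item[(A.1)] For $\theta$ near $\theta_T$ there are distributions $P_\theta\in\cM_\theta$, equivalent to $\P$, such that $P_{\theta_T}=\P$ and $(P_\theta)$ is differentiable in quadratic mean at $\theta_T$. Its score is denoted by $\ell$.
\item[(A.2)] The function $v^\top\ell$ is additive only for $v=0$.
\item[(A.3)] $\inf\{D(\theta):|\theta-\theta_T|\ge\delta\}>0$ for every $\delta>0$.
\item[(A.4)] There is $C<\infty$ such that, for every $j\ge3$ and every bounded measurable $f$,
$$\Var f(X^j)\le C\,\E\Var\big(f(X^j)\mid X^l,\ l\ne j\big).$$
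\end{enumerate}
Put
$$\Sigma:=\E\,\ell^*\ell^{*\top},\qquad \Delta_n:=S_n\ell^* .$$

Condition (A.1) is the usual requirement for an information bound to be defined. By Theorem \ref{th:clt}(d), (A.2) says that $\Sigma$ is nonsingular.

Condition (A.3) is identifiability. By Fatou's lemma and Lemma \ref{lem:add}, it holds if $\Theta$ is bounded, $m_\theta(z)$ is continuous in $\theta$ on the closure of $\Theta$, and $m_\theta-m_{\theta_T}$ is additive there only for $\theta=\theta_T$.

Condition (A.4) is \emph{void for two variables}. For more, it says that the maximal correlation of $X^j$ with the other variables is less than one. This holds for nondegenerate Gaussian vectors. It also holds whenever $m_{\theta_T}$ is bounded, since $\P$ then has a density bounded above and away from zero with respect to a product measure.

In the exponential model, (A.1--3) will follow from
\begin{enumerate}
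\item[(A.5)] $\E\, e^{\delta|T(Z)|}<\infty$ for some $\delta>0$, and $v^\top T$ is additive only for $v=0$.
\end{enumerate}

For $u\in\R^p$ and $a\in\cA_b$, the path
\begin{equation}\label{eq:path}
dP_t^{u,a}\ \propto\ e^{ta}\,dP_{\theta_T+tu}
\end{equation}
lies in $\cM_{\theta_T+tu}$ and has score $u^\top\ell+a$ at $t=0$. We use the word \emph{efficient} in the sense of the convolution and local asymptotic minimax theorems for these paths \cite[Theorems 25.20 and 25.21]{vdV}.

\begin{theorem}\label{th:main}
Let $\P\in\cM_{\theta_T}$.
\begin{enumerate}
\item[(a)] Under (A.1), for every $u\in\R^p$,
\begin{equation}\label{eq:LAN}
L_n(\theta_T+u/\sqrt n)-L_n(\theta_T)=u^\top\Delta_n-\tfrac12u^\top\Sigma u+o_\P(1).
\end{equation}
\item[(b)] Under (A.1--3), there is a constant $c_0$ such that
\begin{align}
\sqrt n(\widehat\theta-\theta_T)&=\Sigma^{-1}\Delta_n+o_\P(1),\label{eq:lin}\\
n\widehat I-L_n(\theta_T)&=\tfrac12\Delta_n^\top\Sigma^{-1}\Delta_n-p\log n+c_0+o_\P(1).\label{eq:lap}
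\end{align}
In particular, $\sqrt n(\widehat\theta-\theta_T)$ converges in distribution to $\mathcal N(0,\Sigma^{-1})$.
\item[(c)] Under (A.1) and (A.4), $\ell^*$ is the efficient score and $\Sigma$ is the efficient information of the model \eqref{eq:model}. Under (A.1--4), $\widehat\theta$ is regular and efficient among all estimates based on the full sample.
\item[(d)] In the exponential model, (A.5) implies (A.1--3), with $\ell=T-\E T$. The maximizer $\widetilde\theta$ then exists with probability tending to one and also satisfies \eqref{eq:lin}. Moreover, $2\{L_n(\widetilde\theta)-L_n(\theta_T)\}$ converges in distribution to $\chi^2_p$.
\end{enumerate}
\end{theorem}

In the setting of the consistency theorem of \cite{SY}, the statistic $T$ is bounded and its components are linearly independent modulo additive functions. So (A.4) and (A.5) hold, and their estimate is asymptotically normal and efficient for every $d$.

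\begin{remark}\label{rem:cost}
Efficiency does not require large permanents. Let $d=2$ and take batches of size at most $k=\lceil\log_2\log n\rceil$, all but one of size exactly $k$. A $k\times k$ permanent costs $O(k2^k)$ operations by Ryser's formula, so one evaluation of $L_n$ costs $O(n\log n)$. The dual criterion of \cite{KR} is a sum of $n^2$ terms.
\end{remark}

\subsection{Estimation of the mutual information}\label{sec:mi}
In this subsection $d=2$ and there is one batch. The pair $(\Theta,w)$ may be any probability space, and $\P$ is any distribution with $I(\P)<\infty$, in the model or not. Define
\begin{align*}
\kappa(\theta)&:=\inf\Big\{\E\log\frac hf(Z):\ f=e^{m_\theta+a},\ a\text{ additive},\ \int f\,d\P^\perp=1\Big\},\\
r_n&:=\inf_{A\subset\Theta}\Big\{n\sup_{\theta\in A}\kappa(\theta)+2\log\frac1{w(A)}\Big\},\qquad
\varepsilon_n:=\sum_{k=1}^n\E\log\Big(1+\frac{h(Z)}k\Big),
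\end{align*}
where $A$ runs over the measurable sets of positive weight. The term $r_n$ measures the cost of not knowing $\theta$, and $\varepsilon_n$ that of not knowing the margins.

\begin{theorem}\label{th:mi}
\begin{enumerate}
\item[(a)] For every $n$,
$$\E\Big|\,n\widehat I-\sum_{i=1}^n\log h(Z_i)\Big|\le 2+\varepsilon_n+r_n .$$
Moreover, $\varepsilon_n$ is always $o(n)$. It is $o(\sqrt n)$ if $\int h^{3/2}d\P^\perp<\infty$, and $O(\log n)$ if $\int h^2d\P^\perp<\infty$.
\item[(b)] If $\int h^{3/2}d\P^\perp<\infty$ and $r_n=o(\sqrt n)$, then $V:=\Var\log h(Z)$ is finite and
\begin{equation}\label{eq:miclt}
\sqrt n\big(\widehat I-I(\P)\big)=S_n\big(\log h-I(\P)\big)+o_\P(1)\ \longrightarrow\ \mathcal N(0,V)
\end{equation}
in distribution.
\item[(c)] Let $\P$ belong to the exponential model and satisfy (A.5), and let $w$ have a continuous positive density. Then $r_n=O(\log n)$. If $\int h^{3/2}d\P^\perp<\infty$, then $\widehat I$ is an efficient estimate of $I(\P)$.
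\end{enumerate}
\end{theorem}

Theorem \ref{th:main} needs no moment of $h$. For the MI, by contrast, no estimate can do with an order smaller than $3/2$.

\begin{proposition}\label{pr:sharp}
Consider the exponential model on $\R^2$ with $T(x,y)=-(x-y)^2/2$, and let $0<\gamma<1/2$. Let $\mathcal P_\gamma$ be the set of $\P\in\cM_1$ that satisfy (A.5) and $\int h^{1+\gamma}d\P^\perp\le2$. There is $c>0$ such that, for all large $n$ and every estimate $\check I$,
$$\sup_{\P\in\mathcal P_\gamma}\E\big(\check I-I(\P)\big)^2\ge \frac{c\,n^{-2\gamma}}{(\log n)^2}.$$
\end{proposition}

The weight $w$ also performs model selection. If the $l$-th model of a list receives weight $2^{-l}$, then $r_n$ exceeds its value for that model alone by at most $2l\log2$.

\begin{example}\label{ex:univ}
Suppose that the $\sigma$-field of $\mathcal Z$ is generated by a countable algebra. Let $(m_\theta)$ enumerate the rational-valued step functions on that algebra, each with positive weight. The Donsker-Varadhan formula states that $I(\P)$ is the supremum of $\int m\,d\P-\log\int e^m d\P^\perp$ over bounded measurable $m$. By bounded approximation, step functions give the same supremum. Hence $\inf_\theta\kappa(\theta)=0$ and $r_n=o(n)$ for every $\P$ with finite MI.
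\end{example}

\section{Exact tests, Pitman and Bahadur optimality}\label{sec:tests}

To test $\P\in\cM_{\theta_0}$, we use the statistic $t_n:=n\widehat I-L_n(\theta_0)$ and its conditional $p$-value
$$\mathfrak p_n(\theta_0):=\frac1{|\Gamma_n|}\sum_{\sigma\in\Gamma_n}e^{L_n(\theta_0;\,\sigma\bZ)}\,\mathds 1\{t_n(\sigma\bZ)\ge t_n(\bZ)\}.$$
Let $\pi_\alpha(\lambda)$ be the power of the level $\alpha$ chi-square test with $p$ degrees of freedom at noncentrality $\lambda$. In the next theorem, $d$ and the batches are again arbitrary.

\begin{theorem}\label{th:pitman}
Let $\alpha\in(0,1)$, and consider the test that rejects when $\mathfrak p_n(\theta_0)\le\alpha$.
\begin{enumerate}
\item[(a)] It has level $\alpha$ for every $n$ and every $\P\in\cM_{\theta_0}$.
\item[(b)] Let $\P\in\cM_{\theta_0}$ satisfy (A.1--4). The power against $P^{u,a}_{1/\sqrt n}$ tends to $\pi_\alpha(u^\top\Sigma u)$. The test is asymptotically maximin: for every $\lambda>0$ and every sequence of level $\alpha$ tests,
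$$\inf_{u^\top\Sigma u=\lambda,\ a\in\cA_b}\ \liminf_{n\to\infty}\ \big(\text{power against }P^{u,a}_{1/\sqrt n}\big)\le\pi_\alpha(\lambda).$$
\end{enumerate}
\end{theorem}

Inverting these tests gives confidence sets for $\theta$ that are valid at every sample size, whatever the margins.

We now return to the setting of Section \ref{sec:mi} and to the hypothesis of independence. Let $\mathfrak p_n$ be the proportion of permutations for which $\widehat I(\sigma\bZ)\ge\widehat I(\bZ)$. It equals $\mathfrak p_n(\theta_0)$ when $m_{\theta_0}=0$. We compare it with any statistic $\mathfrak q_n\in[0,1]$ such that, under $\P^\perp$, the event $\{\mathfrak q_n\le\alpha\}$ has probability at most $\alpha$ for all $\alpha$. Such a competitor may be built with full knowledge of $\P$.

\begin{theorem}\label{th:bahadur}
If $I(\P)<\infty$, then under $\P$,
\begin{align*}
\log(1/\mathfrak q_n)&\le\sum_{i=1}^n\log h(Z_i)+O_\P(\log n),\\
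\log(1/\mathfrak p_n)&=\sum_{i=1}^n\log h(Z_i)+O_\P(\varepsilon_n+r_n+\log n).
\end{align*}
\end{theorem}

So the test has the largest possible Bahadur slope as soon as $r_n=o(n)$. With the weight of Example \ref{ex:univ}, this covers every alternative with finite MI.

Under the conditions of Theorem \ref{th:mi}(b), with $V>0$, the second-order term is optimal too. The smallest level $\alpha_n$ at which the test has power $\gamma\in(0,1)$ satisfies
$$\log(1/\alpha_n)=nI(\P)-\sqrt{nV}\,\Phi^{-1}(\gamma)+o(\sqrt n),$$
where $\Phi$ is the standard normal distribution function. No test improves on this expansion, even one that knows $\P$ and its margins.

\section{The Gaussian setting}\label{sec:gauss}

Take $T(x,y)=xy$, and let $\P$ be centered Gaussian with unit variances and correlation $\rho\in(-1,1)$. Then $\theta_T=\rho/(1-\rho^2)$ and (A.5) holds. The function
$$xy-\rho-\frac{\rho}{1+\rho^2}\,(x^2+y^2-2)$$
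differs from $\ell$ by an additive function, and has conditional mean zero given either variable. By Lemma \ref{lem:dense}, it is $\ell^*$. Direct computation gives
$$\Sigma^{-1}=\frac{1+\rho^2}{(1-\rho^2)^2},\qquad V=\rho^2,\qquad \int h^2\,d\P^\perp=\frac1{1-\rho^2}.$$
The first two numbers are the asymptotic variances of the maximum likelihood estimates of $\theta_T$ and $I(\P)$ in the parametric Gaussian model with unknown covariance matrix. Our estimates attain them without assuming anything about the margins. By the third formula, the remainder in Theorem \ref{th:bahadur} is $O_\P(\log n)$.

\section{Concluding remarks and discussion}

In a regular model for the ratio $d\P/d\P^\perp$ with free margins, Fisher's conditioning gives exact inference and, to first order, costs nothing in precision. For two variables this holds with no condition on the sample spaces, the smoothness of the margins or the strength of the dependence. The MI is harder to estimate than the dependence parameter, and the difference appears at the moment of order $3/2$.

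Some questions remain open. Theorem \ref{th:clt} gives no rate of convergence, so it does not say how large the batches should be for a given $n$, and we report no numerical study. We do not know whether (A.4) can be dropped from Theorem \ref{th:main}(c) when $d\ge3$. Theorem \ref{th:mi} uses a single batch, so Remark \ref{rem:cost} does not apply to it; the large permanents involved can be approximated in randomized polynomial time \cite{JSV}. Finally, models with structural zeros, and copula models in which the margins act by monotone transformations, are not of the form \eqref{eq:model} and are not treated here.

\section{Appendix}

For a set $B$ of indices, let $\cF_B$ be the invariant $\sigma$-field of $(Z_i)_{i\in B}$ taken as one batch. The average $\av{\cdot}$ sends a product of functions of the separate batches to the product of their averages. By the monotone class theorem, $\cG_n$ is therefore generated by the independent $\sigma$-fields $\cF_B$, with $B$ running over the batches. Splitting batches reduces the group, so it enlarges the invariant $\sigma$-field.

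\begin{lemma}\label{lem:add}
Let $\P$ be equivalent to $\P^\perp$, and let $g$ be a real measurable function. If $g(Z_1)+g(Z_2)$ is almost surely equal to an $\cF_2$-measurable variable, then $g$ is additive.
\end{lemma}

\begin{proof}
For each $j$, the sum $g(z)+g(z')$ is unchanged, $\P^\perp\otimes\P^\perp$-almost everywhere, when the $j$-th coordinates of $z$ and $z'$ are exchanged. Let $x,y,s$ be independent points with distribution $\P^\perp$, and write $s[j\colon t]$ for $s$ with its $j$-th coordinate replaced by $t$. The points $(y^1,\dots,y^{j-1},x^j,\dots,x^d)$ and $s[j\colon y^j]$ are independent with distribution $\P^\perp$. Hence, almost surely,
\begin{multline*}
g(y^1,\dots,y^{j-1},x^j,\dots,x^d)-g(y^1,\dots,y^{j},x^{j+1},\dots,x^d)\\
=g(s[j\colon x^j])-g(s[j\colon y^j]).
\end{multline*}
Summing over $j$ gives $g(x)=g(y)+\sum_j\{g(s[j\colon x^j])-g(s[j\colon y^j])\}$. By Fubini's theorem, we can fix $(y,s)$ so that this holds for almost every $x$.
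\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
For $g\in L^2_0(\P)$, put
$$v_k(g):=\E\big[\E(S_kg\mid\cF_k)^2\big].$$
Each $\sqrt{v_k}$ is a seminorm bounded by $\|\cdot\|$. We first show that
\begin{equation}\label{eq:vk}
v_k(g)\to0\quad\text{as }k\to\infty,\qquad\text{for every } g\perp\cA .
\end{equation}

Fix $k$ and a square integrable $F=F(Z_1,\dots,Z_k)$ with $\E(F\mid\cF_k)=0$. Define
$$g_F(z):=\sum_{i=1}^k\E(F\mid Z_i=z).$$
Let $U_n$ be the average of $F(Z_{i_1},\dots,Z_{i_k})$ over all $k$-tuples of distinct indices in $\{1,\dots,n\}$. With $B=\{i_1,\dots,i_k\}$, such a term has conditional mean zero given $\cF_B$ and $(Z_i)_{i\notin B}$. These generate a $\sigma$-field that contains $\cF_n$. Hence
$$\E(U_n\mid\cF_n)=0 .$$
On the other hand, $S_ng_F$ is the H\'ajek projection of $\sqrt n\,U_n$, and $n\Var U_n\to\|g_F\|^2$ \cite[Theorem 12.3 and its proof]{vdV}. So $\sqrt n\,U_n-S_ng_F\to0$ in $L^2$, and therefore $v_n(g_F)\to0$.

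Next, for any $g\in L^2_0(\P)$,
$$\E\big[g(Z)g_F(Z)\big]=\E\Big[F\sum_{i=1}^kg(Z_i)\Big].$$
This vanishes for all admissible $F$ if and only if the sum is almost surely equal to an $\cF_k$-measurable variable. Thus $g$ is orthogonal to all the $g_F$, for all $k$, if and only if $g\in\cA$. The $g_F$ therefore span a dense subspace of the orthogonal complement of $\cA$, and \eqref{eq:vk} follows.

(a) Since $S_n\Pi g$ is almost surely equal to a $\cG_n$-measurable variable, we may assume $g\perp\cA$. Fix $k$. Split each batch into blocks of size $k$ and fewer than $k$ singletons, and let $\cG'\supset\cG_n$ be the resulting $\sigma$-field. There are $o(n)$ batches, so the number $N$ of blocks satisfies $kN/n\to1$. By independence,
$$\E\big[\E(S_ng\mid\cG_n)^2\big]\le\E\big[\E(S_ng\mid\cG')^2\big]=\frac{kN}n\,v_k(g)+\Big(1-\frac{kN}n\Big)\|g\|^2 .$$
Let $n\to\infty$, and then $k\to\infty$.

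(b) Keep $g\perp\cA$ and the same blocks. Let $W=\sum_{i\le k}g(Z_i)$, and let $W'$ be a conditionally independent copy of $W$ given $\cF_k$. Then $W-W'$ has mean zero and variance $2k(\|g\|^2-v_k(g))$. Put $\phi_n:=\E(e^{\mathrm iS_ng}\mid\cG_n)$. By Jensen's inequality and independence,
$$\E|\phi_n|^2\le\E\big|\E(e^{\mathrm iS_ng}\mid\cG')\big|^2=\Big(\E\, e^{\mathrm i(W-W')/\sqrt n}\Big)^N\longrightarrow e^{v_k(g)-\|g\|^2}.$$
The central limit theorem gives $\E\phi_n\to e^{-\|g\|^2/2}$. Since $k$ is arbitrary, \eqref{eq:vk} shows that the variance of $\phi_n$ tends to zero. Hence $\phi_n\to e^{-\|g\|^2/2}$ in $L^2$.

Applied to every linear combination of the components of $g^*$, this gives convergence of the conditional characteristic function in probability at each point. Fourier inversion then gives convergence of the conditional means of smooth compactly supported functions. Tightness extends it to bounded continuous functions.

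(c) Let $\xi_n:=\exp(S_n\Pi g-\frac12\|\Pi g\|^2)$ and $\eta_n:=\Lambda_n/\xi_n$. Then $\xi_n$ is $\cG_n$-measurable, $\log\xi_n$ is tight, and
$$\log\eta_n=S_ng^*-\tfrac12\|g^*\|^2+o_\P(1).$$
It suffices to show that $\E(\eta_n\mid\cG_n)\to1$ in probability. By (b), $\E(\eta_n\wedge M\mid\cG_n)\to\E(\eta\wedge M)$ in probability, where $\eta$ is lognormal with mean one. This limit tends to one as $M\to\infty$. The remainder satisfies
$$0\le\E(\eta_n-\eta_n\wedge M\mid\cG_n)\le\xi_n^{-1}\,\E\big(\Lambda_n\mathds 1\{\eta_n>M\}\mid\cG_n\big).$$
The variables $\Lambda_n$ have mean one and converge in distribution to a variable with mean one, so they are uniformly integrable. As $\eta_n$ is tight, $\sup_n\E(\Lambda_n\mathds 1\{\eta_n>M\})\to0$ when $M\to\infty$. This proves (c).

(d) Additive functions in $L^2_0(\P)$ clearly belong to $\cA$. The converse is Lemma \ref{lem:add}.
\end{proof}

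\begin{lemma}\label{lem:dense}
If $\P$ is equivalent to $\P^\perp$ and (A.4) holds, then $\cA_b$ is dense in $\cA$.
\end{lemma}

\begin{proof}
Let $g=\sum_ja_j\in\cA$, and let $\tau_M(t):=\max(-M,\min(t,M))$. Fix $j\ge3$. Let $\widetilde Z$ be obtained from $Z$ by redrawing $X^j$ conditionally on the other coordinates. (Only the real variable $a_j(X^j)$ needs to be redrawn, so the conditional distribution exists.) Since $\tau_M$ is $1$-Lipschitz, (A.4) gives
$$\Var\tau_M(a_j(X^j))\le\frac C2\,\E\big(g(Z)-g(\widetilde Z)\big)^2\le2C\|g\|^2 .$$
Write this variance with two independent copies of $X^j$ and let $M\to\infty$. Fatou's lemma shows that $a_j\in L^2(\P)$, so $\tau_M(a_j)\to a_j$ in $L^2(\P)$.

It follows that $a_1+a_2\in L^2(\P)$. As $\tau_M$ is odd and $1$-Lipschitz,
$$|\tau_M(a_1)+\tau_M(a_2)|=|\tau_M(a_1)-\tau_M(-a_2)|\le|a_1+a_2| .$$
By dominated convergence, $\sum_j\tau_M(a_j)\to g$ in $L^2(\P)$. Centering these sums completes the proof.
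\end{proof}

Let $\P\in\cM_{\theta_T}$, and put $R_n(\theta):=\exp\{L_n(\theta)-L_n(\theta_T)\}$. By \eqref{eq:cond},
\begin{equation}\label{eq:R}
R_n(\theta)=\frac{G}{\E(G\mid\cG_n)},\qquad G:=\big(e^{m_\theta-m_{\theta_T}}\big)^\otimes .
\end{equation}
The denominator is a finite weighted sum, so it is finite, and $\E R_n(\theta)=1$. For $P_\theta$ as in (A.1), the function $\log(dP_\theta/d\P)-(m_\theta-m_{\theta_T})$ is additive. So \eqref{eq:R} also holds with $G=(dP_\theta/d\P)^\otimes$.

\begin{lemma}\label{lem:hell}
For all large $n$ and all $\theta\in\Theta$,
$$\E R_n(\theta)^{1/2}\le e^{-nD(\theta)/6}.$$
Under (A.1--2), there is $c>0$ such that $D(\theta)\ge c|\theta-\theta_T|^2$ near $\theta_T$.
\end{lemma}

\begin{proof}
Split each batch into pairs and at most one singleton, and let $\cG'\supset\cG_n$ be the resulting $\sigma$-field. For large $n$ there are $N\ge n/3$ pairs. For a pair $B$, let $R_B$ be the ratio \eqref{eq:R} computed on $B$, and let $\rho_B:=\E(R_B^{1/2}\mid\cF_B)$. The $\rho_B$ are independent, lie in $[0,1]$ and have mean $1-D(\theta)$. We have
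$$R_n(\theta)=J\prod_BR_B,\qquad J:=\frac{\E(G\mid\cG')}{\E(G\mid\cG_n)},$$
where $J$ is $\cG'$-measurable with mean one. Conditioning on $\cG'$ and using the Cauchy-Schwarz inequality,
$$\E R_n(\theta)^{1/2}=\E\Big[J^{1/2}\prod_B\rho_B\Big]\le\Big(\E\prod_B\rho_B^2\Big)^{1/2}\le(1-D(\theta))^{N/2}.$$
This proves the first claim.

If the second claim fails, there are $\theta_k=\theta_T+t_ku_k$, with $t_k\downarrow0$ and unit vectors $u_k\to u$, such that $D(\theta_k)/t_k^2\to0$. Take $B=\{1,2\}$ and $W:=u^\top(\ell(Z_1)+\ell(Z_2))$. By (A.1), the likelihood ratio of $P_{\theta_k}$ to $\P$ on $B$ is $1+t_kW+o(t_k)$ in $L^1$. Hence
$$\frac{R_B(\theta_k)^{1/2}-1}{t_k}\longrightarrow\frac{W-\E(W\mid\cF_2)}2\quad\text{in probability}.$$
Since $2D(\theta_k)=\E(R_B(\theta_k)^{1/2}-1)^2$, Fatou's lemma gives $W=\E(W\mid\cF_2)$ almost surely. By Lemma \ref{lem:add}, $u^\top\ell$ is additive, which contradicts (A.2).
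\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(a) Let $\Lambda_n:=(dP_{\theta_T+u/\sqrt n}/d\P)^\otimes$. By (A.1) and \cite[Theorem 7.2]{vdV}, it satisfies the hypotheses of Theorem \ref{th:clt}(c) with $g=u^\top\ell$. In view of \eqref{eq:R}, the conclusion of that theorem is \eqref{eq:LAN}.

(b) Define
\begin{align*}
H_n(u)&:=R_n(\theta_T+u/\sqrt n)^{1/2}\,w(\theta_T+u/\sqrt n),\\
H_n^\circ(u)&:=w(\theta_T)\exp\big(\tfrac12u^\top\Delta_n-\tfrac14u^\top\Sigma u\big),
\end{align*}
with $H_n(u)=0$ when $\theta_T+u/\sqrt n\notin\Theta$. We claim that
\begin{equation}\label{eq:L1}
\int(1+|u|)\,|H_n(u)-H_n^\circ(u)|\,du\to0\quad\text{in probability}.
\end{equation}

Fix $M$ and $M'$. For $|u|\le M$, the variable $(H_n(u)-H_n^\circ(u))\mathds 1\{|\Delta_n|\le M'\}$ tends to zero in probability, by (a). It is bounded in $L^2$, uniformly in $u$ and in large $n$, because $\E R_n=1$. So it tends to zero in $L^1$. By dominated convergence and the tightness of $\Delta_n$, the part of \eqref{eq:L1} over $|u|\le M$ tends to zero in probability.

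By Lemma \ref{lem:hell} and (A.3), there is $c>0$ such that, for large $n$ and all $\theta\in\Theta$,
$$\E R_n(\theta)^{1/2}\le\exp\{-cn\min(|\theta-\theta_T|^2,1)\}.$$
Choose $\delta\le1$ such that $w$ is bounded on the ball of radius $\delta$ around $\theta_T$. Since $w$ has a finite mean,
$$\E\int_{|u|>M}(1+|u|)H_n(u)\,du\le C\int_{|u|>M}(1+|u|)e^{-c|u|^2}du+Cn^{(p+1)/2}e^{-cn\delta^2}.$$
This is small when $M$ and $n$ are large. The corresponding tail of $H_n^\circ$ is small in probability, because $\Delta_n$ is tight and $\Sigma$ is nonsingular. This proves \eqref{eq:L1}.

The function $H_n^\circ$ is proportional to a normal density with mean $\Sigma^{-1}\Delta_n$, and
$$\int H_n^\circ(u)\,du=w(\theta_T)(4\pi)^{p/2}(\det\Sigma)^{-1/2}\exp\big(\tfrac14\Delta_n^\top\Sigma^{-1}\Delta_n\big),$$
which is bounded away from zero. By \eqref{eq:est},
$$\sqrt n(\widehat\theta-\theta_T)=\frac{\int uH_n(u)\,du}{\int H_n(u)\,du},\qquad n\widehat I-L_n(\theta_T)=2\log\int H_n(u)\,du-p\log n .$$
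So \eqref{eq:lin} and \eqref{eq:lap} follow from \eqref{eq:L1}.

(c) The nuisance scores of the paths \eqref{eq:path} form the space $\cA_b$, whose closure is $\cA$ by Lemma \ref{lem:dense}. So the efficient score is $\ell-\Pi\ell=\ell^*$. When $\Sigma$ is nonsingular, the efficient influence function is $\Sigma^{-1}\ell^*$, and \eqref{eq:lin} is equivalent to regularity and efficiency \cite[Lemmas 25.25 and 25.23]{vdV}.

(d) The family $dP_\theta\propto e^{(\theta-\theta_T)^\top T}d\P$ satisfies (A.1) with $\ell=T-\E T$, and (A.2) is part of (A.5). To check (A.3), fix a unit vector $v$. Let $\psi$ be the conditional cumulant generating function of $v^\top(T(Z_1)+T(Z_2))$ given $\cF_2$, which is finite and convex. Then
$$1-D(\theta_T+tv)=\E\exp\{\psi(t/2)-\psi(t)/2\}.$$
The exponent has derivative $\frac12\{\psi'(t/2)-\psi'(t)\}\le0$ for $t\ge0$. So $D$ is nondecreasing along rays from $\theta_T$, and the local bound of Lemma \ref{lem:hell} gives (A.3).

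The left side of \eqref{eq:LAN} is concave in $u$. By the convexity lemma \cite{Pol}, applied after subtracting $u^\top\Delta_n$, the remainder in \eqref{eq:LAN} is $o_\P(1)$ uniformly on compact sets. Fix $\delta>0$. With probability tending to one, the left side is then larger at $\Sigma^{-1}\Delta_n$ than anywhere on the sphere of radius $\delta$ around that point. By concavity, maximizers exist and all lie inside the sphere. This gives \eqref{eq:lin} for $\widetilde\theta$, and then
$$2\{L_n(\widetilde\theta)-L_n(\theta_T)\}=\Delta_n^\top\Sigma^{-1}\Delta_n+o_\P(1),$$
which converges in distribution to $\chi^2_p$.
\end{proof}

\begin{lemma}\label{lem:perm}
In the setting of Section \ref{sec:mi}, $\E\log\av{h^\otimes}\le\varepsilon_n$.
\end{lemma}

\begin{proof}
Put
$$A_k:=\frac1k\sum_{j=1}^kh(X_k,Y_j),\qquad q:=\frac{h^\otimes}{A_1\cdots A_n},$$
with $q=0$ when $h^\otimes=0$. Match $X_n,X_{n-1},\dots,X_1$ in turn, giving $X_k$ one of the unused $Y_j$ with probability proportional to $h(X_k,Y_j)$, and stopping if all these weights vanish. The probability of obtaining the matching $\sigma$ is $q/n!$, evaluated at the sample $(X_i,Y_{\sigma(i)})_{i\le n}$. So the average of $q$ over the permutations of the $Y_j$ is at most one. Since $\av{h^\otimes}$ is invariant,
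$$\E\frac{\av{h^\otimes}}{A_1\cdots A_n}=\E^\perp\big[q\av{h^\otimes}\big]\le\E^\perp\av{h^\otimes}=1 .$$
For $j<k$ we have $\E(h(X_k,Y_j)\mid Z_k)=1$, so $\E(A_k\mid Z_k)\le1+h(Z_k)/k$. Two applications of Jensen's inequality give
$$\E\log\av{h^\otimes}\le\sum_{k=1}^n\E\log A_k\le\varepsilon_n .$$
These expectations are finite, because $\log h$ is $\P$-integrable, $A_k\ge h(Z_k)/k$ and $\av{h^\otimes}\ge h^\otimes/n!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mi}]
(a) Let $f$ be as in the definition of $\kappa(\theta)$, with $\E\log(h/f)<\infty$. Then $L_n(\theta)=\log f^\otimes-\log\av{f^\otimes}$. By \eqref{eq:cond},
$$\E\frac{\av{f^\otimes}}{\av{h^\otimes}}\le\E^\perp\av{f^\otimes}=1 .$$
Jensen's inequality and Lemma \ref{lem:perm} give $\E\log\av{f^\otimes}\le\varepsilon_n$. Optimizing over $f$,
$$\E L_n(\theta)\ge nI(\P)-n\kappa(\theta)-\varepsilon_n .$$
For a set $A$ of positive weight, Jensen's inequality also gives
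$$n\widehat I\ge2\log w(A)+\frac1{w(A)}\int_AL_n\,dw .$$
We may take expectations under the integral, since $L_n$ is bounded above. Thus $\Xi:=n\widehat I-\log h^\otimes$ satisfies $\E\,\Xi\ge-\varepsilon_n-r_n$.

On the other hand, \eqref{eq:evalue} gives $\E\, e^{\Xi}\le\E^\perp e^{n\widehat I}\le1$, so $\E\,\Xi^+\le1$. Therefore
$$\E|\Xi|=2\E\,\Xi^+-\E\,\Xi\le2+\varepsilon_n+r_n .$$

Since $\E\log(1+h)<\infty$, dominated convergence gives $\E\log(1+h/k)\to0$, so $\varepsilon_n=o(n)$. Next, $\sqrt k\log(1+h/k)$ tends to zero and is at most $\sqrt h$. If $\E\sqrt h=\int h^{3/2}d\P^\perp$ is finite, then $\E\log(1+h/k)=o(k^{-1/2})$ and $\varepsilon_n=o(\sqrt n)$. Finally, $\varepsilon_n\le(1+\log n)\int h^2d\P^\perp$.

(b) The bounds $\E\sqrt h<\infty$ and $\E h^{-1}\le1$ imply $V<\infty$. Then \eqref{eq:miclt} follows from (a) and the central limit theorem.

(c) Taking $f\propto h\,e^{(\theta-\theta_T)^\top T}$ gives
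$$\kappa(\theta)\le\log\E\, e^{(\theta-\theta_T)^\top\ell}\le C|\theta-\theta_T|^2$$
near $\theta_T$. Choosing for $A$ the ball of radius $n^{-1/2}$ around $\theta_T$ yields $r_n\le p\log n+O(1)$.

Consider a path \eqref{eq:path}, which here is $dP_t\propto e^{tg}d\P$ with $g=u^\top\ell+a$. Denoting margins by the indices $1$ and $2$,
$$I(P_t)=\int\log h\,dP_t+\K(P_t,\P)-\K(P_{t,1},\P_1)-\K(P_{t,2},\P_2).$$
The first divergence is $O(t^2)$, and each of the other two is no larger. Since $\log h\in L^2(\P)$ and $g$ has an exponential moment, the derivative of $I(P_t)$ at $t=0$ is $\E[(\log h-I(\P))g]$. So $\log h-I(\P)$ is an influence function.

This function differs from $\theta_T^\top\ell$ by an additive element of $L^2_0(\P)$. By Lemma \ref{lem:dense}, it belongs to the closure of the tangent set, so it is the efficient influence function. By \eqref{eq:miclt} and \cite[Lemma 25.23]{vdV}, $\widehat I$ is efficient.
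\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sharp}]
Write $\mathsf H$ for Shannon entropy. We use the following case of the minimax theorem of Wu and Yang \cite{WY}. There is $c_1>0$ such that, for large $M$, every estimate of $\mathsf H(q)$ from $4M$ independent draws of a distribution $q$ on $\{1,\dots,M\}$ has maximal mean squared error at least $c_1/(\log M)^2$. Randomization cannot lower this risk, by convexity of the loss.

Put $\delta=n^{-\gamma}$ and $M=\lfloor n\delta\rfloor$. Let $X$ equal $0$ with probability $p_0=1-\delta$, and $k\lambda$ with probability $p_k=\delta q_k$ for $1\le k\le M$. Let $Y=X+\xi$, with $\xi$ standard normal and independent of $X$. Then $h=\exp\{T+b(y)\}$ for some function $b$, so $\P\in\cM_1$. Condition (A.5) holds, because $T(Z)=-\xi^2/2$ and $X$ is nondegenerate. Since $h(k\lambda,y)\le1/p_k$,
$$\int h^{1+\gamma}d\P^\perp=\E h^\gamma\le\sum_{k=0}^Mp_k^{1-\gamma}\le1+\delta^{1-\gamma}M^\gamma\le2 .$$
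So $\P\in\mathcal P_\gamma$. By Fano's inequality, we can choose the spacing $\lambda$ so large that $|I(\P)-\mathsf H(X)|\le1/n$ for every $q$. Moreover, $\mathsf H(X)=\mathsf H(\delta,1-\delta)+\delta\,\mathsf H(q)$.

A sample of size $n$ from $\P$ can be simulated from a $\mathrm{Binomial}(n,\delta)$ number of draws from $q$. For large $n$, this number exceeds $4M$ with probability at most $e^{-n\delta/3}$. Let $\check I$ have maximal risk $\mathcal R$ on $\mathcal P_\gamma$. Estimate $\mathsf H(q)$ by $(\check I-\mathsf H(\delta,1-\delta))/\delta$ if $4M$ draws suffice, and by $0$ otherwise. Then
$$\frac{c_1}{(\log M)^2}\le\frac{2(\mathcal R+n^{-2})}{\delta^2}+e^{-n\delta/3}(\log M)^2 ,$$
which gives the result for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pitman}]
(a) By \eqref{eq:cond}, under every $\P\in\cM_{\theta_0}$, the number $\mathfrak p_n(\theta_0)$ is the upper tail of the conditional distribution of $t_n$ given $\cG_n$, evaluated at the observed value. So the test has conditional level $\alpha$.

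(b) By \eqref{eq:lap},
$$2(t_n+p\log n-c_0)=\Delta_n^\top\Sigma^{-1}\Delta_n+o_\P(1).$$
By Theorem \ref{th:clt}(b), the conditional distribution function of this variable converges in probability to the $\chi^2_p$ distribution function $F_p$. The convergence is uniform because $F_p$ is continuous. Hence
$$\mathfrak p_n(\theta_0)=1-F_p(\Delta_n^\top\Sigma^{-1}\Delta_n)+o_\P(1).$$
By contiguity, this remains true under $P^{u,a}_{1/\sqrt n}$. The covariance of $\ell^*$ with the score $u^\top\ell+a$ is $\Sigma u$. By Le Cam's third lemma, $\Delta_n$ converges to $\mathcal N(\Sigma u,\Sigma)$ under these alternatives, which gives the limiting power.

For the upper bound, let $\mathbf a$ be a vector of $p$ elements of $\cA_b$, and put $\Sigma_{\mathbf a}:=\E(\ell-\mathbf a)(\ell-\mathbf a)^\top\ge\Sigma$. The experiments formed by $P^{u,-u^\top\mathbf a}_{1/\sqrt n}$, $u\in\R^p$, are locally asymptotically normal with information $\Sigma_{\mathbf a}$. Along a subsequence, the powers of the given tests converge to the power function of a level $\alpha$ test of $u=0$ in the model $\mathcal N(u,\Sigma_{\mathbf a}^{-1})$ \cite[Section 13.4]{LR}.

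Let $\delta>0$. By Lemma \ref{lem:dense}, we can choose $\mathbf a$ so close to $\Pi\ell$ that $\mathcal N(u,\Sigma_{\mathbf a}^{-1})$ is within $\delta$ of $\mathcal N(u,\Sigma^{-1})$ in total variation, for every $u$. In the latter model, the chi-square test maximizes the minimal power on $\{u^\top\Sigma u=\lambda\}$ \cite[Chapter 8]{LR}. So the infimum in the statement is at most $\pi_{\alpha+\delta}(\lambda)+\delta$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bahadur}]
The function $\psi(t):=2t^{-1}(2+\log(1/t))^{-2}$ is nonincreasing on $(0,1]$ and has integral one. Hence
$$\E\frac{\psi(\mathfrak q_n)}{h^\otimes}\le\E^\perp\psi(\mathfrak q_n)\le1 .$$
Let $Q_n:=\log(1/\mathfrak q_n)$. By Markov's inequality,
$$Q_n-2\log(2+Q_n)\le\log h^\otimes+O_\P(1).$$
Since $\log h^\otimes=O_\P(n)$, this gives $Q_n=O_\P(n)$. Substituting back yields $Q_n\le\log h^\otimes+O_\P(\log n)$, which is the first claim.

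That claim applies to the permutation $p$-value $\mathfrak p_n$. Conversely, Markov's inequality on $\Gamma_n$ and \eqref{eq:evalue} give $\mathfrak p_n\le e^{-n\widehat I}$. By Theorem \ref{th:mi}(a),
$$\log(1/\mathfrak p_n)\ge n\widehat I\ge\log h^\otimes-O_\P(1+\varepsilon_n+r_n),$$
which completes the proof.
\end{proof}

\end{document}
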